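# The Hilbert series of Hecke symmetries over an arbitrary field

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $V$ be a finite dimensional vector space over a field $\Bbbk$. A Hecke symmetry on $V$ is a solution $R$ of the braid equation with $(R-q)(R+1)=0$, where $0\ne q\in\Bbbk$. Dividing the tensor algebra by the ideals generated by the image and by the kernel of $R-q$ gives the algebras $\mathbb S(V,R)$ and $\Lambda(V,R)$. The problem of describing their Hilbert series goes back to Gurevich [12]. For semisimple Hecke algebras, Phùng Hô Hai [13] and Davydov [6] proved that
$$H_{\Lambda(V,R)}(t)=f_0(-t)/f_1(t),\qquad H_{\mathbb S(V,R)}(t)=f_1(-t)/f_0(t),\tag{$*$}$$
where $f_0,f_1\in\mathbb Z[t]$ have constant term 1 and only positive real roots.

Skryabin [24, Th. 3.8] extended $(*)$ to all $q$ under the *1-dimensional source condition*. It requires each indecomposable summand of each $V^{\otimes n}$ to be a summand of a module induced from a 1-dimensional representation of a parabolic Hecke subalgebra. An example with $q^2=-1$ in [23] shows that some hypothesis is needed.

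We remove the source condition and determine exactly when $(*)$ holds for all $R$. Call $q$ *exceptional* if $(q^2+1)(q^2-q+1)=0$. This means that $q$ has order 4 or 6, or order 1 or 3 in characteristic 2, or order 2 in characteristic 3.

**Theorem 7.4.** *Let $\Bbbk$ be any field and $0\ne q\in\Bbbk$.*

(i) *For every Hecke symmetry with parameter $q$ the series $H_{\mathbb S(V,R)}$ and $H_{\Lambda(V,R)}$ are rational. Their poles are positive real numbers, and their zeros are real multiples of roots of unity.*

(ii) *If $q$ is not exceptional, then $(*)$ holds for every Hecke symmetry with parameter $q$.*

(iii) *If $q$ is exceptional, then $(*)$ fails for some Hecke symmetry over $\Bbbk$ with parameter $q$ and $\dim V\le3$.*

For exceptional $q$ we do not classify the possible numerators. All the work is done in positive characteristic, and characteristic 0 follows by reduction.

In section 2 we construct from $R$ a monoidal functor on the derived category of polynomial representations of a quantum $GL_N$. It becomes exact on high Frobenius twists. This leads in section 4 to a finite generation statement, and then to (i). Sections 5 and 6 determine the ranks of the antisymmetrizers on the spaces $V^{\otimes n}$, from which (ii) is deduced in section 7.

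Several ideas are borrowed. Lemmas 2.1 and 2.3(ii) have counterparts for symmetric tensor categories in Coulembier, Etingof and Ostrik [4, §4]. Tensoring with Steinberg modules to split exact sequences is a tool of [1] and of the study of symmetric powers in [5]. Lemma 3.4 is a form of the Frobenius contraction; see McGerty [19]. Proposition 4.1 follows the pattern of Friedlander and Suslin [10], with a collapse argument like that of Smith [25]. The core chosen in section 6 imitates those of Chuang and Kessar [3]. The special role of the orders 4 and 6 is known for unitary $R$-matrices from Rowell and Wang [22] and Lechner [17].

## 1. Preliminaries

We use the notation of [24] for the Hecke algebras $\mathcal H_n$, their parabolic subalgebras $\mathcal H_\nu$, the Specht modules $S^\lambda$, the modules $\Bbbk_{\rm triv}$ and $\Bbbk_{\rm alt}$, and the ring $\mathrm{Sym}$. Power sums are denoted by $p_k$. Put
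$$x_n=\sum_{w\in\mathfrak S_n}T_w,\qquad y_\nu=\sum_{w\in\mathfrak S_\nu}(-q)^{-\ell(w)}T_w,\qquad P_R(t)=\sum_n\dim(y_nV^{\otimes n})\,t^n .$$
For an $\mathcal H_\nu$-module $X$ we have
$$y_n(\mathcal H_n\otimes_{\mathcal H_\nu}X)\cong y_\nu X.\tag{1.1}$$
The operator $\tilde R=q-1-R=-qR^{-1}$ is again a Hecke symmetry. The corresponding automorphism of $\mathcal H_n$ interchanges $x_n$ and $y_n$ up to nonzero scalars, and it interchanges the classes $[S^\lambda]$ and $[S^{\lambda'}]$. If $q\ne-1$, then $\Lambda(V,R)=\mathbb S(V,\tilde R)$.

**Up to and including Lemma 7.2, $\Bbbk$ is algebraically closed of characteristic $p>0$ and $q$ is a root of unity.** Let $e$ be the least positive integer with $1+q+\dots+q^{e-1}=0$. Thus $e=p$ when $q=1$. The parameter is exceptional if and only if $e\in\{4,6\}$ or $(e,p)\in\{(2,2),(3,2),(2,3)\}$.

The $q$-Lucas formula says that $\binom{a+be}{c+de}_q=\binom ac_q\binom bd$ for $0\le a,c<e$. For $m=ep^r$ and $0\le i,j<m$ it gives
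$$\textstyle\binom{m-1}{i}_q\ne0,\qquad\binom{i+j}{i}_q=0\ \text{ if } i+j\ge m.\tag{1.2}$$

One extends $R$ to $V\oplus\Bbbk v$ by $x\otimes v\mapsto v\otimes x$ and $v\otimes x\mapsto qx\otimes v+(q-1)v\otimes x$, letting it act on $v\otimes v$ by $q$ or by $-1$ [12]. We call this *adding an even line* or *an odd line*, the latter only for $q\ne-1$. The new tensor powers are sums of modules induced from the $V^{\otimes a}\otimes v^{\otimes b}$. So an even line multiplies $H_{\mathbb S}$ by $(1-t)^{-1}$ and $P_R$ by $1+t$. An odd line multiplies them by $1+t$ and $1+t+\dots+t^{e-1}$, respectively.

The *spectrum* of a polynomial $f=\prod(1+z_it)$, $z_i\ne0$, is the multiset of the $z_i$. We write $\mathrm{mult}_f$ for its multiplicity function, and $\varphi[f]=\varphi(z_1,z_2,\dots)$ for $\varphi\in\mathrm{Sym}$. Let $\boldsymbol\mu_n$ be the group of complex $n$th roots of unity. If $p_k[f]=p_k[f']$ whenever $n\nmid k$, then $f/f'$ is a function of $t^n$, so $\mathrm{mult}_f-\mathrm{mult}_{f'}$ is constant on $\boldsymbol\mu_n$-cosets.

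For $f=\sum a_nt^n$ with $a_0=1$ put $f^{(m)}=\sum a_{mn}t^n$. A rational $f$ generates a totally positive sequence if and only if its zeros are negative and its poles are positive (see [24, §3]). This property therefore passes from $f$ to $f^{(m)}$.

Let $E$ have basis $v_1,\dots,v_N$ and carry the standard Hecke symmetry
$$v_i\otimes v_j\mapsto qv_j\otimes v_i\quad(i\le j),\qquad v_i\otimes v_j\mapsto v_j\otimes v_i+(q-1)v_i\otimes v_j\quad(i>j).$$
Then $\mathbb S(E)$ is the ordinary polynomial ring, and $y_nE^{\otimes n}$ is the space of ordinary alternating tensors. Let $\mathrm{Pol}_q$ be the braided category of finite dimensional polynomial representations of the corresponding quantum $GL_N$. A bar will indicate the case $q=1$. We need the following facts, for which we refer to Donkin [8] unless another source is named.

**(F1)** The tilting modules are the direct summands of sums of the modules $y_\nu E^{\otimes n}$, whose characters are the $e_\nu$. Their bounded homotopy category is equivalent to $D^b(\mathrm{Pol}_q)$. The annihilator of $E^{\otimes n}$ in $\mathcal H_n$ is zero for $n\le N$ and is generated by $y_{N+1}$ otherwise [14].

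Every morphism $y_\mu E^{\otimes n}\to y_\nu E^{\otimes n}$ is given by some $h\in\mathcal H_n$ with $hy_\mu\in y_\nu\mathcal H_n$. For $N\ge n$ this holds because $E^{\otimes n}$ is projective and injective with endomorphism ring $\mathcal H_n$. For smaller $N$ one uses that truncation is full on tilting modules.

**(F2)** The characters of the simple modules and of the indecomposable tilting modules are given by elements $l_\lambda,\tau_\lambda\in\mathrm{Sym}$ independent of $N$. They vanish in fewer than $\ell(\lambda)$ variables, and they involve only those $s_\mu$ for which $\mu$ has the same $e$-core as $\lambda$. One has
$$\prod_{i,j}(1+u_iw_j)=\sum_\lambda\tau_\lambda(u)\,l_{\lambda'}(w).$$
The indecomposable summands of the tensor powers of $E$ correspond to the $e$-regular $\lambda$.

**(F3)** For $r\ge1$ there is an exact braided monoidal Frobenius twist $\mathrm{Pol}_1\to\mathrm{Pol}_q$, $X\mapsto X^{[r]}$, which multiplies weights by $m=ep^{r-1}$. The braiding of $X^{[r]}$ with any module is the flip, and $\mathbb S(\bar E)^{[r]}=\Bbbk[v_1^m,\dots,v_N^m]\subset\mathbb S(E)$. Steinberg's formula $l_{\lambda+e\mu}(u)=l_\lambda(u)\,\bar l_\mu(u_1^e,u_2^e,\dots)$ holds for $e$-restricted $\lambda$.

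**(F4)** Put $\mathrm{Sym}'=\mathbb Q[p_k:e\nmid k]$. By (F3) the $l_\lambda$ with $\lambda$ not restricted span the orthogonal complement of $\mathrm{Sym}'$. By (F2) the $\tau_\lambda$ with $\lambda$ $e$-regular then span $\mathrm{Sym}'$. Equivalently, $\mathrm{Sym}'$ is spanned by the characters $\operatorname{ch}\varepsilon=\sum\dim(\varepsilon S^\lambda)s_\lambda$ of the modules $\varepsilon E^{\otimes n}$, where $\varepsilon\in\mathcal H_n$ is an idempotent.

**(F5)** The indecomposable summands of permutation $\mathcal H_n$-modules are the Young modules $Y^\lambda$. Their characters in the sense of [24, Prop. 4.2] form the basis dual to $\{l_\lambda\}$. The module $Y^\lambda$ lies in the block of $S^\lambda$, and it is projective when $\lambda$ is restricted.

**(F6)** If $\rho$ is an $e$-core, then $S^\rho$ is simple and projective. The block of weight one with core $\rho$ contains $e$ partitions $\lambda^0,\dots,\lambda^{e-1}$, where $\lambda^i/\rho$ has leg length $i$. It is the Brauer tree algebra of a line without exceptional vertex (see [9]). Its simple modules $D_0,\dots,D_{e-2}$ satisfy $[S^{\lambda^i}]=[D_{i-1}]+[D_i]$, with undefined terms omitted.

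## 2. A functor on the derived category

**Lemma 2.1.** *$P_R$ is a polynomial.*

*Proof.* Replacing $R$ by $\tilde R$, it suffices to show that $x_nV^{\otimes n}=0$ for some $n$. Take $m=ep^r>\dim V+1$, $\mu=((m-1)^k)$ and $n=|\mu|$. The maps in the kernel intersection theorem [7, Th. 7.5] send the invariant vector of the permutation module of type $\mu$ to multiples of $\binom{m-1+j}{j}_q$ with $0<j<m$. These vanish by (1.2), so $S^\mu$ contains $\Bbbk_{\rm triv}$.

By Brauer reciprocity the projective cover of $\Bbbk_{\rm triv}$ has dimension at least $\dim S^\mu$. This exceeds $(\dim V)^n$ for large $k$ by the hook formula, as in [24, Lemma 3.5]. The socle of this projective left ideal is spanned by $x_n$. So the ideal would embed in $V^{\otimes n}$ if $x_nV^{\otimes n}\ne0$. ∎

Let $\mathcal C$ be the category of finite dimensional comodules over the FRT bialgebra $A(R)$. It has a braiding $c$ extending $R$ [16]. Let $\mathcal G$ be the category of finite dimensional $\mathbb Z$-graded objects $W=\bigoplus W^i$ of $\mathcal C$, with the Koszul sign in the braiding. We call $i$ the *cohomological degree* and place $\mathcal C$ in cohomological degree 0. A functor into $\mathcal G$ is *cohomological* if it takes exact triangles to long exact sequences. From now on $N=\deg P_R$.

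**Proposition 2.2.** *There is a braided monoidal cohomological functor $\Phi:D^b(\mathrm{Pol}_q)\to\mathcal G$ with $\Phi(y_\nu E^{\otimes n})=y_\nu V^{\otimes n}$. The Euler characteristic of $\Phi(X)$ is $(\operatorname{ch}X)[P_R]$. In particular,*
$$\tau_\lambda[P_R]\ge0,\qquad\dim\varepsilon V^{\otimes n}=(\operatorname{ch}\varepsilon)[P_R].$$

*Proof.* Send a morphism given by $h$ as in (F1) to the map $h:y_\mu V^{\otimes n}\to y_\nu V^{\otimes n}$. This is well defined because $y_{N+1}$ kills $V^{\otimes(N+1)}$. We get an additive monoidal functor from tilting modules to $\mathcal C$. It is braided, since the braidings of tensor powers of $E$ and of $V$ are given by the same elements $T_w$.

Apply this functor termwise to complexes and take cohomology. By the Künneth formula the result is braided monoidal. The formula for the Euler characteristic holds for the modules $y_\nu E^{\otimes n}$, and their classes span the Grothendieck group. ∎

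Call $W\in\mathcal G$ *involutive* if $c_{W,W}^2=1$. Then $c_{W,W}$ is a Hecke symmetry with parameter 1, so $P_W$ and $\mathbb S(W)$ are defined. Put $\Lambda W=\bigoplus W^{\otimes n}/\operatorname{Ker}y_n$. For $p\nmid k$ let $\chi_W(k)$ be the Brauer character of a $k$-cycle on $W^{\otimes k}$. Identities involving $\chi$ are always meant for $p\nmid k$.

Subquotients of involutive objects are involutive, and so are the objects
$$U_r=\Phi(\bar E^{[r]}).$$

**Lemma 2.3.** *Let $W$ be involutive and $Z\subset W$ a subobject.*

(i) $\chi_W(k)=p_k[P_W]$.

(ii) *$\chi_W=\chi_Z+\chi_{W/Z}$ and $\deg P_W\ge\deg P_Z+\deg P_{W/Z}$.*

(iii) *If $\chi_W(k)=\sum\gamma_i^k$ with all $\gamma_i>0$, then $\prod(1+\gamma_it)$ divides $P_W$.*

(iv) *With the components $U_1^i$ regarded as objects of $\mathcal C$, one has $\sum_i(-1)^i\chi_{U_1^i}(k)=p_{ek}[P_R]$.*

*Proof.* The eigenspaces of the cycle on $\bar E^{\otimes k}$ are cut out by idempotents of $\Bbbk\mathfrak S_k$. The sum of their characters, weighted by the lifted eigenvalues, is $p_k$. So (i) follows from Proposition 2.2 for the symmetry $W$.

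Applying $\Phi$ to the twists of these eigenspaces shows that $p_{ek}[P_R]$ is the Brauer supertrace of the cycle on $U_1^{\otimes k}$. Only the summands $(U_1^i)^{\otimes k}$ contribute, each with the sign $(-1)^{ik+i(k-1)}=(-1)^i$. This gives (iv).

The natural filtration of $W^{\otimes n}$ has associated graded module $(Z\oplus W/Z)^{\otimes n}$. The cycle fixes none of its mixed summands, which gives the first claim in (ii). The rank of $y_n$ cannot increase on passing to the graded module, and there (1.1) gives the polynomial $P_ZP_{W/Z}$. This proves the second claim.

In (iii) the quotient $P_W/\prod(1+\gamma_it)$ is a function of $t^p$ whose poles are negative. So it has no poles. ∎

Call an involutive $W$ *classical* if the spectrum of $P_W$ is positive. Its *rank* is then $\deg P_W$.

**Lemma 2.4.** *If $W$ is classical and $Z\subset W$, then $P_W=P_ZP_{W/Z}$. In particular $Z$ and $W/Z$ are classical.*

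*Proof.* By Lemma 2.3, $P_ZP_{W/Z}/P_W$ is a function of $t^p$ of degree at most 0. Its poles are negative, so it has none. ∎

Let $\mathrm{St}_j\in\mathrm{Pol}_1$ be the Steinberg module of highest weight $(p^j-1)(N-1,\dots,1,0)$. It is tilting, with character $\prod_{a<b}(u_a^{p^j}-u_b^{p^j})/(u_a-u_b)$.

**Lemma 2.5.** (i) *A monoidal cohomological functor $\Psi$ on $D^b(\mathrm{Pol}_1)$ with $\Psi(\mathrm{St}_j)\ne0$ for all $j$ is exact on $\mathrm{Pol}_1$.*

(ii) *If $\Psi:\mathrm{Pol}_1\to\mathcal G$ is exact and braided monoidal, then $\Psi(\bar E)$ is classical of rank at most $N$.*

*Proof.* For a given module $X$ and large $j$, the module $\mathrm{St}_j\otimes X$ has a good filtration by the tensor identity and Kempf's theorem. Dually it has a Weyl filtration. So any short exact sequence splits after tensoring with some $\mathrm{St}_j$. Its connecting morphism $\partial$ then satisfies $\Psi(\mathrm{St}_j)\otimes\Psi(\partial)=0$, whence $\Psi(\partial)=0$.

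In (ii), total dimension gives a ring homomorphism $\mathrm{Sym}\to\mathbb Z$ which is nonnegative on Schur functions. By exactness it sends $\sum e_nt^n$ to $P_{\Psi(\bar E)}$. This polynomial is therefore totally positive. ∎

**Corollary 2.6.** *For large $r$ the functor $X\mapsto\Phi(X^{[r]})$ is exact, $U_r$ is classical, and $z^{ep^{r-1}}$ is real for each $z$ in the spectrum of $P_R$.*

*Proof.* Put $m=ep^{r-1}$. For large $r$ no ratio $z_a^m/z_b^m$ is a nontrivial root of unity of $p$-power order. Then each $\Phi(\mathrm{St}_j^{[r]})$ has nonzero Euler characteristic, and Lemma 2.5 applies. By (1.1), $\Lambda U_r\cong\bigotimes_i\Lambda U_r^i$. Taking Euler characteristics gives
$$\prod_a(1+z_a^mt)=\prod_iP_{U_r^i}((-1)^it).$$
The subobjects $U_r^i$ of $U_r$ are classical by Lemma 2.4. ∎

**Corollary 2.7.** *Let $W$ be classical. The primitive elements of $\mathbb S(W)$ form classical subobjects $W^{[j]}\subset\mathbb S_{p^j}(W)$, $j\ge0$, of rank at most that of $W$. The subalgebra generated by $W^{[j]}$ is $\mathbb S(W^{[j]})$. The quotient $\mathbb S(W)/W^{[j]}\mathbb S(W)$ is finite dimensional, has its primitive elements in degrees less than $p^j$, and is resolved by the Koszul complex $\Lambda W^{[j]}\otimes\mathbb S(W)$.*

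*Proof.* Carry out the construction of Proposition 2.2 with the objects $y_\nu W^{\otimes n}$ of $\mathcal G$. The Steinberg characters are positive on the spectrum of $P_W$, so all the cohomology functors are exact. Those of nonzero index vanish on tilting modules, hence on their simple subquotients, hence identically.

We obtain an exact braided monoidal functor $\mathrm{Pol}_1\to\mathcal G$ with $\bar E\mapsto W$. It transports the assertions from the polynomial ring $\mathbb S(\bar E)$. The objects $W^{[j]}$ are classical by Lemma 2.5(ii). ∎

## 3. Braided Hopf algebras

By a *Hopf algebra* we mean a connected graded bialgebra $A=\bigoplus_{n\ge0}A_n$, with $A_n\in\mathcal G$, whose multiplication $\nabla$ satisfies $\nabla c=q^{ab}\nabla$ on $A_a\otimes A_b$. The components of the comultiplication are written $\Delta_{a,b}$. Put
$$H_A(t)=\sum_{n,i}(-1)^i(\dim A_n^i)\,t^n .$$
The basic example is $\mathbb S(V,R)$ with $V$ primitive. On it and on its Hopf quotients
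$$\textstyle\nabla\Delta_{a,b}=\binom{a+b}{a}_q.\tag{3.1}$$
If $W\subset A_n$ is a subobject of primitive elements, then $WA=AW$. Both $A/WA$ and the subalgebra $\langle W\rangle$ generated by $W$ are Hopf algebras. The lowest nonzero component of the kernel of a Hopf algebra map consists of primitive elements.

**Lemma 3.1.** *A Hopf algebra $A$ is a free left module over any Hopf subalgebra $C$, and $H_A=H_C\,H_{A/C^+A}$.*

*Proof.* The argument of Milnor and Moore [20] applies. The map $A\to A\otimes A/C^+A$ induced by $\Delta$ is left $C$-linear, with $C$ acting on the first factor, because $c(C^+\otimes A)\subset A\otimes C^+$. Homogeneous lifts $a_i$ of a basis of $A/C^+A$ generate $A$. Apply the map to a relation $\sum c_ia_i=0$ and take the component of highest degree in the second factor. This shows that all $c_i$ vanish. ∎

The Nichols algebra $B(V,R)=\bigoplus V^{\otimes n}/\operatorname{Ker}x_n$ is a Hopf quotient of $\mathbb S(V,R)$ with Hilbert series $P_{\tilde R}$.

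**Lemma 3.2.** *Let $A$ be a Hopf quotient of $\mathbb S(V,R)$ with $A_1=V$. Then $H_A/P_{\tilde R}$ is a series in $t^e$. It is a polynomial if $\dim A<\infty$.*

*Proof.* The operator $x_n$ is iterated multiplication followed by iterated comultiplication, so $A$ maps onto $B(V,R)$. The lowest component $W\subset A_n$ of the kernel is primitive, and $n\ge2$. Then (3.1) with $b=1$ gives $e\mid n$. Pass to $A/WA$ by Lemma 3.1 and repeat. ∎

Let $W$ be classical and placed in degree $m$, where $e\mid m$. Since $\mathbb S(W)\cong\bigotimes\mathbb S(W^i)$, the Koszul complexes give
$$1/H_{\mathbb S(W)}=\prod_iP_{W^i}\bigl(-(-1)^it^m\bigr).\tag{3.2}$$

**Lemma 3.3.** *Let $W\subset A_m$ be classical and primitive, with $e\mid m$. Then $C=\langle W\rangle$ is a quotient of $\mathbb S(W)$. If it is a proper quotient, then the image in $C$ of some $W^{[j]}$ has smaller rank than $W$, and $H_C/H_{\mathbb S(W)}$ is a nonconstant polynomial.*

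*Proof.* The lowest component $Z$ of the kernel lies in some $W^{[j]}$. Put $W'=W^{[j]}/Z\subset C$. Its rank is smaller by Lemma 2.4. The surjection $\mathbb S(W)/W^{[j]}\mathbb S(W)\to C/W'C$ is injective on primitive elements by Corollary 2.7, so it is bijective. Lemmas 3.1 and 2.4 give
$$\frac{H_C}{H_{\mathbb S(W)}}=\frac{H_{\langle W'\rangle}}{H_{\mathbb S(W')}}\cdot\frac1{H_{\mathbb S(Z)}}.$$
Now use (3.2) and induction on the rank. ∎

**Lemma 3.4.** *Let $A$ be a Hopf quotient of $\mathbb S(V,R)$.*

(i) *The operator $s=\Delta_{e,e}\nabla-1$ is a Hecke symmetry on $A_e$ with parameter 1. If $W\subset A_e$ is primitive, then $s=c$ on $W\otimes A_e$ and on $A_e\otimes W$.*

(ii) *If $A$ is quadratic and $p\ne2$, then $H_A^{(e)}=H_{\mathbb S(A_e,s)}$.*

(iii) *If $A=B(V,R)$, then $H_A^{(e)}=H_{B(A_e,s)}$.*

*Proof.* On $A_{ne}\otimes A_e$ the bialgebra axiom reads $\Delta_{ne,e}\nabla=1+\sum_{i=1}^e\theta_i^n$, where
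$$\theta^n_i=(\nabla\otimes\nabla)(1\otimes c\otimes1)(\Delta_{ne-i,i}\otimes\Delta_{i,e-i}).$$
Thus $s=\sum\theta_i^1$, which proves the claim about $W$. By (3.1), $\nabla\Delta_{e,e}=2$, so $s^2=1$.

For $1\le i\le e$ we have $\nabla\Delta_{(n-1)e,e-i}=\binom{ne-i}{e-i}_q=1$. Hence $(\nabla\otimes1)(1\otimes\theta_i^1)(\Delta_{(n-1)e,e}\otimes1)=\theta_i^n$, and therefore
$$\Delta_{ne,e}\nabla=1+(\nabla\otimes1)(1\otimes s)(\Delta_{(n-1)e,e}\otimes1).$$
Let $\nabla_n:A_e^{\otimes n}\to A_{ne}$ and $\Delta_n:A_{ne}\to A_e^{\otimes n}$ be the iterated maps, and put $\Sigma_n=\Delta_n\nabla_n$. Induction gives
$$\Delta_{ne,e}\nabla_{n+1}=(\nabla_n\otimes1)(1+s_n+s_ns_{n-1}+\dots+s_n\cdots s_1),$$
so $\Sigma_{n+1}=(\Sigma_n\otimes1)(1+s_n+\dots+s_n\cdots s_1)$. In particular $\Sigma_3=(1+s_1)(1+s_2+s_2s_1)$. The mirror computation gives $\Sigma_3=(1+s_2)(1+s_1+s_1s_2)$. Comparing the two yields the braid relation.

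So $\Sigma_n$ is the symmetrizer of $s$. This proves (iii), because for the Nichols algebra $\nabla_n$ is onto and $\Delta_n$ is injective.

In (ii) the Veronese subalgebra $\bigoplus A_{ne}$ is quadratic [21, Ch. 3]. Since $\nabla\Delta_{e,e}=2\ne0$, its space of relations is $\operatorname{Ker}\nabla_2=\operatorname{Im}(s-1)$. ∎

## 4. Rationality and the poles

Consider the Hopf algebra $\mathcal E=\bigoplus\Phi(\mathbb S_n(E))$. The polynomial ring is Koszul. So $\mathbb S_n(E)$ is resolved by the complex which has $\bigoplus_{\ell(\nu)=n-i}y_\nu E^{\otimes n}$ in degree $-i$, with $\nu$ running over compositions of $n$ and with signed inclusions as differentials [21, Ch. 2].

Hence $\mathcal E_n$ is the cohomology of the same complex formed with $V^{\otimes n}$. In particular,
$$\mathcal E^i=0\ \text{ for }i>0,\qquad\mathcal E^0=\mathbb S(V,R).$$
Let $W_r$ be the image of $U_r\to\mathcal E_{ep^{r-1}}$. It consists of primitive elements.

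If $q=-1$, apply $\Phi$ to the exact sequence $0\to\bar E^{[1]}\to\mathbb S_2(E)\to y_2E^{\otimes2}\to0$. We find that $U_1$ lies in cohomological degree 0. Together with Lemma 2.3(iv) this gives
$$U_1=\operatorname{Ker}(R+1)/\operatorname{Im}(R+1),\qquad\chi_{U_1}(k)=p_{2k}[P_R]\qquad(q=-1).\tag{4.1}$$

**Proposition 4.1.** *For some $r$ the object $W_r$ is classical and $\mathcal E/W_r\mathcal E$ is finite dimensional.*

*Proof.* Among all $r$ beyond the bound of Corollary 2.6 choose one for which $W_r$ has least rank. Write $U=U_r$, $W=W_r$, $Z=\operatorname{Ker}(U\to W)$ and $m=ep^{r-1}$.

The object $U_{r+j}$ is primitive in $\mathbb S(U)$, so $W_{r+j}$ lies in the image of $W^{[j]}$. By Lemma 3.3 and minimality, $\langle W\rangle=\mathbb S(W)$. Since $\mathcal E$ is free over this subalgebra, the Koszul complex $\Lambda W\otimes\mathcal E$ resolves $\mathcal E/W\mathcal E$.

Let $K=(\Lambda\bar E)^{[r]}\otimes\mathbb S(E)$ be the Koszul complex of $v_1^m,\dots,v_N^m$. By (F3) it is a differential graded algebra in $\mathrm{Pol}_q$. It is acyclic in polynomial degrees above $N(m-1)$. Filter it by the subcomplexes $K_{\le i}$ and apply $\Phi$. We obtain a spectral sequence converging to the finite dimensional object $\Phi(K)$. Its first page is the Koszul complex $\Lambda U\otimes\mathcal E$, whose zeroth homology is $\mathcal E/W\mathcal E$. It suffices to show that all later differentials vanish.

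After the cohomological degree of $U$ is shifted by one, $\Lambda U$ is a Hopf algebra. So it is free over $\Lambda Z$. The surjection $\Lambda U/Z\Lambda U\to\Lambda W$ is bijective because $P_U=P_ZP_W$. Filter $\Lambda U\otimes\mathcal E$ by the subcomplexes $\Lambda^jZ\cdot(\Lambda U\otimes\mathcal E)$. The $j$th quotient is $\Lambda^jZ\otimes(\Lambda W\otimes\mathcal E)$, which has homology only in Koszul degree $j$. Hence each cycle of Koszul degree $i$ is homologous to an element of $\Lambda^iZ\otimes\mathcal E$.

Elements of $Z$ lift to $\Phi(K_{\le1})$ by the long exact sequence. Applying $\Phi$ to the multiplication $K_{\le1}^{\otimes i}\otimes K_0\to K_{\le i}$, we see that all elements of $\Lambda^iZ\otimes\mathcal E$ lift to $\Phi(K_{\le i})$. They are therefore permanent cycles. ∎

**Proposition 4.2.** *The Hilbert series of any Hopf quotient $A$ of $\mathbb S(V,R)$ is rational. Its zeros are real multiples of roots of unity, and its poles are positive.*

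*Proof.* Take cohomological degree 0 in Proposition 4.1 and map to $A$. We get a classical primitive $W\subset A_m$, with $m=ep^r$ for some $r\ge0$, such that $Q=A/WA$ is finite dimensional. Choose such a $W$ of least rank. By Lemma 3.3 and Corollary 2.7 the algebra $C=\langle W\rangle$ equals $\mathbb S(W)$. Hence
$$H_A(t)=H_Q(t)/P_W(-t^m).\tag{4.2}$$

*The zeros.* We prove the claim about zeros for every finite dimensional Hopf algebra $Q\ne\Bbbk$ in $\mathcal C$, by induction on dimension. Let $Y\subset Q_n$ be the nonzero primitive component of highest degree. On $Y\otimes Y$ we have $\Delta_{n,n}\nabla=1+c$, so $c$ is a Hecke symmetry on $Y$ with parameter $q^{n^2}$. If $\langle Y\rangle=Q$, then $Q$ has no other primitive elements. It is then the Nichols algebra of $Y$, and Corollary 2.6 applies. Otherwise use $H_Q=H_{\langle Y\rangle}H_{Q/YQ}$.

*The poles.* On $A\otimes A$ consider the operators
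$$\partial_j=(\nabla\otimes1)(1\otimes\Delta_{j,b-j}):A_a\otimes A_b\to A_{a+j}\otimes A_{b-j}.$$
By (3.1), $\partial_i\partial_j=\binom{i+j}i_q\partial_{i+j}$. Let $\Gamma$ be the algebra with basis $\partial_0,\dots,\partial_{m-1}$ and this multiplication. By (1.2) it is a local Frobenius algebra with socle $\Bbbk\partial_{m-1}$.

Since $W$ is primitive of degree $m$, the action of $\Gamma$ descends to $M=A\otimes Q$. It preserves total degree and commutes with left multiplication by $A$ on the first factor. The braided tensor product algebra $A\otimes A$ also acts on $M$. For $y\in A\otimes A$, $x\in A_a\otimes Q$ and $j<m$, the bialgebra axiom and the commutativity of $A$ give
$$\partial_j(yx)=\sum_iq^{ia}\,\partial_i(y)\,\partial_{j-i}(x).$$

By the $q$-Vandermonde identity, the same rule makes $\Gamma\otimes M$ a $\Gamma$-module. This module is free, because the filtration by degree in $Q$ has free quotients. For $w\in A_{m-1}$ we have $\partial_{m-1}(1\otimes w)=w\otimes1$. So left multiplication by $w$ is the composite of the $\Gamma$-linear maps
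$$M\to\Gamma\otimes M\to M,\qquad x\mapsto\partial_{m-1}\otimes x,\qquad\gamma\otimes x\mapsto\gamma(1\otimes w)\,x .$$
As $A$ is generated in degree 1, it follows that $C^+$ annihilates $\operatorname{Ext}^{>0}_\Gamma(\Bbbk,M)$.

Let $d$ be the rank of $W$. For $0\le j\le d$ consider the free resolutions $\Lambda W^{[j]}\otimes C$ of the right modules $C/W^{[j]}C$. Lift each projection $C/W^{[j+1]}C\to C/W^{[j]}C$ to a graded chain map which is the identity on the zeroth term. On the other terms its matrix entries lie in $C^+$, for degree reasons.

Tensor these complexes over $C$ with the free module $M$ and take the components of a large degree $n$. We obtain exact sequences of $\Gamma$-modules
$$0\to L^{(j)}_d\to\dots\to L_1^{(j)}\to M_n\to0 .$$
The transition maps are the identity on $M_n$, and they induce zero on $\operatorname{Ext}_\Gamma^{>0}(\Bbbk,L_i^{(j)})$ for $i\ge1$.

Omit the superscripts, and let $I_i$ be the image of the differential on $L_i$. The sequences $0\to I_{i+1}\to L_i\to I_i\to0$ show, by descending induction on $i$, that a composite of $d+1-i$ transition maps is zero on $\operatorname{Ext}_\Gamma^{>0}(\Bbbk,I_i)$. Since $I_1=M_n$, we get $\operatorname{Ext}^1_\Gamma(\Bbbk,M_n)=0$. Thus $M_n$ is free over $\Gamma$ for large $n$.

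Grading $M_n$ by degree in $Q$, we see that $\sum_b(\dim A_{n-b})(\dim Q_b)\,u^b$ is divisible by $1+u+\dots+u^{m-1}$. Therefore $H_A(t)H_Q(\xi t)$ is a polynomial whenever $1\ne\xi\in\boldsymbol\mu_m$.

By (4.2) a pole $t_0$ of $H_A$ satisfies $\xi t_0>0$ for some $\xi\in\boldsymbol\mu_m$. Then $H_Q(\xi t_0)>0$, which forces $\xi=1$. ∎

## 5. The zeros of $P_R$

Call $P\in\mathbb Q[t]$ with $P(0)=1$ *$q$-admissible* if $\tau_\lambda[P]\ge0$ for all $\lambda$ and if, for some $r$, the $ep^r$th power of each element of its spectrum is real. By Proposition 2.2 and Corollary 2.6, $P_R$ is $q$-admissible.

Write $P=P^\circ(t)\,g(t^e)$, where both factors have constant term 1 and the spectrum of $P^\circ$ contains no full $\boldsymbol\mu_e$-coset. This factorization is unique, so both factors have rational coefficients.

**Lemma 5.1.** *Let $P$ be $q$-admissible. If $w'\in w\boldsymbol\mu_e$ and $\operatorname{Re}w'\ge\operatorname{Re}w$, then $\mathrm{mult}_P(w')\ge\mathrm{mult}_P(w)$.*

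*Proof.* Equal real parts mean that $w'=w$ or $w'=\bar w$, and this case is clear. So let $w'=\zeta w$ have larger real part. In $N=\deg P$ variables consider the Macdonald operator [18, VI.3]
$$(D\varphi)(u)=\sum_j\prod_{k\ne j}\frac{\zeta u_j-u_k}{u_j-u_k}\ \varphi(u_1,\dots,\zeta u_j,\dots,u_N).$$
It multiplies $s_\lambda$ by $\sum_j\zeta^{\lambda_j+N-j}$, which depends only on the $e$-core of $\lambda$. So each $\tau_\lambda$ is an eigenvector with eigenvalue of modulus at most $N$. Since $p_1^n$ is a nonnegative combination of the $\tau_\lambda$, we get $|(Dp_1^n)[P]|\le Np_1[P]^n$. Hence
$$\psi(s)=\exp(-s\,p_1[P])\sum_n(Dp_1^n)[P]\,s^n/n!$$
is bounded for $s\ge0$.

Let $F(u)=\prod(u-z_j)$, the product being taken over the spectrum. Then $\psi(s)$ is the sum of the residues of
$$\frac{F(\zeta u)}{(\zeta-1)\,u\,F(u)}\exp\bigl(s(\zeta-1)u\bigr)$$
at its nonzero poles. This is immediate for distinct $z_j$ and follows in general by continuity.

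A pole at $w$ would contribute a nonzero polynomial in $s$ times $\exp(s(w'-w))$. A bounded exponential polynomial has no such term when $\operatorname{Re}(w'-w)>0$. So $w$ is not a pole, which is the assertion. ∎

An *arc* is a set of consecutive elements of a $\boldsymbol\mu_n$-coset.

**Lemma 5.2.** *Let $X$ be an arc of $k$ algebraic numbers in a $\boldsymbol\mu_n$-coset, where $2\le k\le n-2$. If all Galois conjugates of $X$ are arcs, then $n\in\{4,6\}$.*

*Proof.* Put $\zeta=\exp(2\pi i/n)$. For such an arc and $\eta\in\boldsymbol\mu_n$, one has $|X\cap\eta X|=k-1$ exactly when $\eta=\zeta^{\pm1}$. So $\zeta^{\pm1}$ are the only conjugates of $\zeta$. Since $n\ge4$, the claim follows. ∎

**Proposition 5.3.** *Suppose that $e\ge3$ and $q$ is not exceptional. If $P$ is $q$-admissible, then*
$$P^\circ(t)=\prod_{i=1}^{r_0}(1+\alpha_it)\prod_{j=1}^{r_1}\frac{1-\beta_j^et^e}{1-\beta_jt}$$
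*with all $\alpha_i,\beta_j>0$. In particular $p_k[P]=\sum\alpha_i^k-\sum(-\beta_j)^k$ for $e\nmid k$.*

*Proof.* The spectrum of $P^\circ$ is the sum of the nonempty proper level sets $\{w'\in w\boldsymbol\mu_e:\mathrm{mult}_P(w')\ge j\}$. These are arcs by Lemma 5.1, and the Galois group permutes them. By Lemma 5.2 each is either a point $\{x\}$ or the complement of a point $\{-x\}$. In both cases $|\arg x|<\pi/e$ by Lemma 5.1. The same bound holds for all conjugates of $x$ and of $\bar x$. We must show that $x$ is real.

The number $x/\bar x$ is a root of unity whose order $d$ divides some $ep^r$. All its conjugates have argument of absolute value less than $2\pi/e$. For $d=4,6,10$ the largest such absolute value is $\pi/2$, $\pi/3$, $3\pi/5$, respectively. For every other $d>1$ it is at least $2\pi/3$.

If $e\ge7$, this forces $d=1$. If $e=5$, it leaves $d=6$, which does not divide $5p^r$. If $e=3$, then $p$ is odd, so $d$ is odd and again $d=1$. ∎

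When $p$ is odd, this proposition applies to all 1-admissible polynomials. In particular it applies to $P_W$ for every involutive $W$.

**Lemma 5.4.** *Let $P$ be $q$-admissible. Suppose that $\rho$ is an $e$-core with $\ell(\rho)>\deg P^\circ-e$ and $s_\rho[P^\circ]\ne0$. Then $g$ is 1-admissible.*

*Proof.* By (F2), $\tau_\rho=s_\rho$ and
$$\sum_\lambda\tau_\lambda[P]\,l_{\lambda'}(w)=\sum_\lambda\tau_\lambda[P^\circ]\,l_{\lambda'}(w)\cdot\sum_\mu\bar\tau_\mu[g]\,\bar l_{\mu'}(w_1^e,w_2^e,\dots).$$
Use Steinberg's formula to compare the terms whose restricted part is $\rho'$. If $\lambda'=\rho'+e\kappa$ with $\kappa\ne0$, then $\ell(\lambda)>\deg P^\circ$, so $\tau_\lambda[P^\circ]=0$. Hence
$$\tau_{(\rho'+e\mu')'}[P]=s_\rho[P^\circ]\,\bar\tau_\mu[g].$$
Taking $\mu=0$ shows that $s_\rho[P^\circ]>0$. Then all $\bar\tau_\mu[g]\ge0$. The condition on real powers is inherited from $P$. ∎

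**Lemma 5.5.** *Every 1-admissible $g\ne1$ has the form $h(t^{p^j})$, where $h$ is 1-admissible and $p_1[h]>0$.*

*Proof.* Suppose that $p_1[g]=0$. Expanding $p_1^n$ shows that $\bar\tau_\lambda[g]=0$ for all $p$-regular $\lambda\ne0$. By (F4), $g=h(t^p)$. Lemma 5.4 with $\rho=0$ shows that $h$ is 1-admissible. Now use induction on the degree. ∎

## 6. The $e$th tensor power

In this section $e\ge3$ and $q$ is not exceptional. Write $P_R=P^\circ(t)g(t^e)$ with $\alpha_i,\beta_j$ as in Proposition 5.3. By Proposition 2.2 and (F4), $p_k[P_{\tilde R}]=(-1)^{k-1}p_k[P_R]$ for $e\nmid k$. So $P_{\tilde R}$ has the same form, with $\alpha$ and $\beta$ interchanged and some $\tilde g$ in place of $g$.

Adding an even and an odd line appends 1 to both lists and leaves $g$ and $\tilde g$ unchanged. *We therefore assume that $r_0,r_1>0$.* Conclusions about $g$ will hold without this assumption. Put
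$$a=\sum\alpha_i^e,\qquad b=\sum\beta_j^e,\qquad g_1=p_1[g],\qquad\tilde g_1=p_1[\tilde g].$$

The hook Schur function $s_\lambda(\alpha/\beta)$ vanishes if $\lambda_{r_0+1}>r_1$. Suppose instead that $\lambda$ consists of the rectangle $(r_1^{r_0})$, with a partition $\mu$ attached on the right and $\nu'$ attached below. Then by [2]
$$s_\lambda(\alpha/\beta)=s_\mu(\alpha)\,s_\nu(\beta)\prod_{i,j}(\alpha_i+\beta_j).\tag{6.1}$$

Let $\rho$ be the partition of this form with $\mu_i=(e-1)(r_0-i)$ and $\nu_j=(e-1)(r_1-j)$. Its beta set $\{\rho_i-i+r_0-r_1:i\ge1\}$ is
$$\{0,e,\dots,(r_0-1)e\}\ \cup\ \bigl(\mathbb Z_{<0}\setminus\{-1,-1-e,\dots,-1-(r_1-1)e\}\bigr).$$
So $\rho$ is an $e$-core, and $\ell(\rho)=\deg P^\circ-e+1$. Since $s_\rho\in\mathrm{Sym}'$, we have $s_\rho[P^\circ]=s_\rho(\alpha/\beta)>0$. By Lemma 5.4, $g$ is 1-admissible. Likewise $\tilde g$ is 1-admissible.

Write $p_e=\sum c_\nu e_\nu$, and put $\pi(X)=\sum c_\nu\dim y_\nu X$ for an $\mathcal H_e$-module $X$. The two 1-dimensional Hecke symmetries give
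$$\pi(\Bbbk_{\rm triv})=1,\qquad\pi(\Bbbk_{\rm alt})=(-1)^e(e-1).$$
On projective modules $\pi$ vanishes, since $\pi(\mathcal H_e\varepsilon)=\langle p_e,\operatorname{ch}\varepsilon\rangle=0$. Also
$$\pi(V^{\otimes e})=p_e[P_R]=a+(-1)^e(e-1)b-(-1)^ee\,g_1.\tag{6.2}$$

The objects of $\mathcal C$ of degree $e$ are the modules over $\operatorname{End}_{\mathcal H_e}V^{\otimes e}$. The simple ones, $L_X$, correspond to the indecomposable summands $X$ of $V^{\otimes e}$, and $\dim L_X$ is the multiplicity of $X$. For a linear functor $G$ from $\mathcal H_e$-modules to vector spaces, $L_X$ occurs $\dim G(X)$ times as a composition factor of $G(V^{\otimes e})$. As $\bar E^{[1]}$ has character $p_e$, we obtain
$$\sum_i(-1)^i[U_1^i]=\sum_X\pi(X)[L_X].\tag{6.3}$$
So $L_X$ is involutive whenever $\pi(X)\ne0$. Lemma 2.3 now gives
$$p_{ek}[P_R]=\sum_{\pi(X)\ne0}\pi(X)\,\chi_{L_X}(k).\tag{6.4}$$

**Proposition 6.1.** *The module $V^{\otimes e}$ is the direct sum of $a$ copies of $\Bbbk_{\rm triv}$, $b$ copies of $\Bbbk_{\rm alt}$, and a projective module. Moreover $g_1=0$.*

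*Proof for $e\ge4$.* By Proposition 2.2 and (F4), $[V^{\otimes n}]=\sum s_\lambda(\alpha/\beta)[S^\lambda]$ for every $n$. Put $n=|\rho|$ and $d=s_\rho(\alpha/\beta)$.

The partitions $\lambda^i$ of (F6) arise from $\rho$ by moving the last bead on one runner of the abacus. The runners $0$ and $-1$ add $e$ boxes to the first row and to the first column, giving $\lambda^0$ and $\lambda^{e-1}$. By (6.1) and the bialternant formula, their hook Schur values are $da$ and $db$. Any other runner produces $r_0+1$ nonnegative beads, so the corresponding value is 0.

The component of $V^{\otimes(n+e)}$ in this block thus has only the composition factors $D_0=S^{\lambda^0}$ and $D_{e-2}=S^{\lambda^{e-1}}$. These are nonadjacent edges of the Brauer line. So the component is $D_0^{da}\oplus D_{e-2}^{db}$.

Consider the exact functor $G=\operatorname{Hom}_{\mathcal H_n}(S^\rho,-)$ from $\mathcal H_{n+e}$-modules to $\mathcal H_e$-modules. It sends $V^{\otimes(n+e)}$ to $(V^{\otimes e})^d$. By the Littlewood–Richardson rule it sends $D_0$ to $\Bbbk_{\rm triv}$ and $D_{e-2}$ to $\Bbbk_{\rm alt}$. It remains to show that $G(Y)$ is projective when $Y$ lies in another block.

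Let $J$ be the $\mathcal H_{n+e}$-module induced from $S^\rho\otimes\Bbbk_{\rm triv}$. It is a sum of Young modules, in which $Y^\lambda$ has multiplicity $\langle s_\rho h_e,l_\lambda\rangle$. We have $s_\rho(h_e-p_e/e)\in\mathrm{Sym}'$. So for nonrestricted $\lambda$ this multiplicity equals $\langle s_\rho p_e,l_\lambda\rangle/e$. By the Murnaghan–Nakayama rule it vanishes unless $\lambda$ has core $\rho$.

The components of $J$ in the other blocks are therefore projective, and
$$\operatorname{Ext}^i(\Bbbk_{\rm triv},G(Y))=\operatorname{Ext}^i(J,Y)=0\qquad(i>0).$$
In the principal block of $\mathcal H_e$, the $j$th syzygy of $\Bbbk_{\rm triv}$ has the two composition factors $D_{j-1},D_j$ for $1\le j\le e-2$. By induction on $j$, $\operatorname{Ext}^i(D,G(Y))=0$ for all simple $D$ and all large $i$. As $\mathcal H_e$ is selfinjective, $G(Y)$ is projective.

The Krull–Schmidt theorem gives the decomposition of $V^{\otimes e}$, and (6.2) gives $g_1=0$.

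*Proof for $e=3$.* Here $p$ is odd. The nonprojective indecomposable $\mathcal H_3$-modules are $\Bbbk_{\rm triv}$, $\Bbbk_{\rm alt}$, and two extensions of one by the other. On the last two $\pi=-1$. Let $n_0$ and $n_1$ be the multiplicities of the first two in $V^{\otimes3}$, and let $n_2$ be the total multiplicity of the last two. Formula (6.2) for $R$ and for $\tilde R$ reads
$$n_0-2n_1-n_2=a-2b+3g_1,\qquad n_1-2n_0-n_2=b-2a+3\tilde g_1 .$$
Hence
$$a=n_0+n_2+g_1+2\tilde g_1,\qquad b=n_1+n_2+2g_1+\tilde g_1.\tag{6.5}$$

Consider functions on $\{k:p\nmid k\}$ given by finite sums $\sum c_xx^k$ with real $x\ne0$. Since $p$ is odd, the coefficients $c_x$ are determined by the function. So $\sum|c_x||x|$ is a norm. By Proposition 5.3, $\chi_{L_X}$ has norm $\dim L_X$, and $k\mapsto p_k[g]$ has norm $g_1$.

The left side of (6.4) is $\sum\alpha_i^{3k}+2\sum(-\beta_j^3)^k+3p_k[g]$. The triangle inequality gives
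$$a+2b-3g_1\le n_0+2n_1+n_2 .$$
Substituting (6.5), we get $2n_2+2g_1+4\tilde g_1\le0$. All three terms are nonnegative, so they vanish. ∎

**Proposition 6.2.** *$g=1$, and likewise $\tilde g=1$.*

*Proof.* Suppose that $g\ne1$. By Proposition 6.1 and Lemma 5.5, $P_R=P^\circ(t)\,h(t^{mp})$, where $m=ep^j$, $j\ge0$, and $h$ is 1-admissible with $p_1[h]>0$. Repeated use of Lemma 3.4(iii) gives a Hecke symmetry $s$ with parameter 1 such that
$$P_s=P_R^{(m)}=(P^\circ)^{(m)}(t)\,h(t^p).$$
The series $P^\circ/\prod(1-\beta_j^et^e)$ is totally positive. It follows that $(P^\circ)^{(e)}$ has only real zeros, and these are negative because its coefficients are nonnegative. The same then holds for $(P^\circ)^{(m)}$. Let $a_i>0$ be the elements of its spectrum.

If $p$ is odd, Proposition 6.1 applied to $s$ gives $p_1[h]=0$, a contradiction.

Let $p=2$. Then (4.1) applies to $s$. It provides an involutive $U$ with
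$$p_k[P_U]+2p_k[h]=\sum a_i^{2k}\qquad\text{for odd }k.$$
Put $\delta_f(x)=\mathrm{mult}_f(x)-\mathrm{mult}_f(-x)$. For $\operatorname{Re}x>0$ the number $\delta_{P_U}(x)+2\delta_h(x)$ is the multiplicity of $x$ among the $a_i^2$. Both summands are nonnegative by Lemma 5.1. Since $p_1[h]>0$, some such $x$ has $\delta_h(x)>0$. This $x$ is positive, and $(P^\circ)^{(m)}$ vanishes at $-1/\sqrt x$.

The choice of $x$ depends only on $h$. Adding $n$ even lines replaces $P^\circ$ by $(1+t)^nP^\circ$ and keeps $h$. Therefore
$$\sum_{t^m=-1/\sqrt x}(1+t)^nP^\circ(t)=0\qquad\text{for all }n\ge0 .$$
By Vandermonde's determinant, $P^\circ$ vanishes on a whole $\boldsymbol\mu_m$-coset. This contradicts its definition. ∎

Write $L_+$ and $L_-$ for the objects $L_X$ with $X=\Bbbk_{\rm triv}$ and $X=\Bbbk_{\rm alt}$.

**Lemma 6.3.** *The functor $X\mapsto\Phi(X^{[1]})$ is exact. The composition factors of $U_1$ are $L_+$, once, in an even cohomological degree, and $L_-$, $e-1$ times, in degrees congruent to $e$ modulo 2. In such degrees these objects are classical, with spectra $\{\alpha_i^e\}$ and $\{\beta_j^e\}$.*

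*Proof.* Put $a_k=\sum\alpha_i^{ek}$ and $b_k=\sum\beta_j^{ek}$. The functions $\chi_+=\chi_{L_+}$ and $\chi_-(k)=(-1)^{e(k-1)}\chi_{L_-}(k)$ are the Brauer characters of $L_\pm$ placed in degrees of the stated parities.

Passing to $\tilde R$ keeps the comodules and replaces the braiding of objects of degree $e$ by $(-1)^ec^{-1}$. So (6.4) for $R$ and for $\tilde R$ becomes
$$\chi_++\kappa\chi_-=a_k+\kappa b_k,\qquad\chi_-+\kappa\chi_+=b_k+\kappa a_k,$$
where $\kappa=(-1)^{ek}(e-1)$. Since $\kappa^2\ne1$, we get $\chi_+=a_k$ and $\chi_-=b_k$.

By (6.3), $U_1$ has at least the listed composition factors. By Lemma 2.3(ii) and (iii) they contribute at least $r_0+(e-1)r_1$ to $\deg P_{U_1}$. This number is $N$ by Proposition 6.2. On the other hand $\deg P_{U_1}\le N$, since $y_{N+1}$ kills $\bar E^{\otimes(N+1)}$. So there are no other factors, the spectra are as stated, and $U_1$ is classical of rank $N$.

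The highest weight of $\mathrm{St}_j$ is $p$-regular, so $\mathrm{St}_j\cong\varepsilon\bar E^{\otimes n}$ for an idempotent $\varepsilon$. Then $\Phi(\mathrm{St}_j^{[1]})\cong\varepsilon U_1^{\otimes n}$ has dimension $(\operatorname{ch}\mathrm{St}_j)[P_{U_1}]>0$. Apply Lemma 2.5. ∎

## 7. The Hilbert series of $\mathbb S(V,R)$ and $\Lambda(V,R)$

To prove $(*)$ it is enough to find positive numbers $\alpha_i,\beta_j$ such that
$$H_{\mathbb S(V,R)}=\frac{\prod(1+\beta_jt)}{\prod(1-\alpha_it)},\qquad H_{\Lambda(V,R)}=\frac{\prod(1+\alpha_it)}{\prod(1-\beta_jt)}.\tag{7.1}$$
Indeed, by Fatou's lemma, a rational series with integer coefficients has integral numerator and denominator when it is written in lowest terms with constant terms 1.

**Lemma 7.1.** *If $e\ge3$ and $q$ is not exceptional, then (7.1) holds with the numbers of Proposition 5.3.*

*Proof.* It suffices to treat $\mathbb S=\mathbb S(V,R)$. After adding lines we may assume that $r_0,r_1>0$. Let $W=W_1\subset\mathcal E_e$ and $C=\langle W\rangle$. By Lemma 6.3, $W$ is classical and $\Phi(\mathbb S(\bar E)^{[1]})=\mathbb S(U_1)$. Hence $C$ contains every $W_r$, and $Q=\mathcal E/W\mathcal E$ is finite dimensional by Proposition 4.1.

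Replace $V^{\otimes e}$ by $\Bbbk_{\rm triv}$ in the complex which computes $\mathcal E_e$. The result is $\Bbbk$ in degree 0. With $\Bbbk_{\rm alt}$ instead, every $\nu\ne(e)$ contributes a line. We get the augmented chain complex of the boundary of a simplex, with cohomology $\Bbbk$ in degree $2-e$.

So $W$ has at most two composition factors: $L_+$ in degree 0 and $L_-$ in degree $2-e$. By (3.2), Lemma 6.3 and Proposition 6.2, the polynomial $1/H_{\mathbb S(W)}$ divides
$$\prod(1-\alpha_i^et^e)\prod\bigl(1-(-\beta_j)^et^e\bigr)=P_R(-t)\,P_{\tilde R}(t).$$

On the other hand $H_{\mathcal E}=1/P_R(-t)$ by Proposition 2.2. Hence
$$\frac1{H_{\mathbb S(W)}}=P_R(-t)\,P_{\tilde R}(t)\cdot\frac{H_C}{H_{\mathbb S(W)}}\cdot\frac{H_Q}{H_{Q^0}}\cdot\frac{H_{Q^0}}{P_{\tilde R}},$$
where $Q^0=\mathbb S/W^0\mathbb S$ is a Hopf subalgebra of $Q$. The three fractions on the right are polynomials, by Lemmas 3.3, 3.1 and 3.2. So they all equal 1, and both composition factors occur in $W$.

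Thus $C=\mathbb S(W)$, $W^0=L_+$ and $H_{Q^0}=P_{\tilde R}$. Therefore $H_{\mathbb S}=P_{\tilde R}/\prod(1-\alpha_i^et^e)$, as required. ∎

**Lemma 7.2.** *If $q=-1$ and $p\ge5$, then (7.1) holds for suitable positive $\alpha_i,\beta_j$.*

*Proof.* Here $x_n=y_n$, so $P_R=P_{\tilde R}=\prod(1+a_it)\,g(t^2)$, with no two of the $a_i$ opposite. By Lemma 5.1 all $a_i$ lie in the open right half-plane. Lemma 5.4 applies with the staircase partition $\rho$, for which $s_\rho(a)=\prod_{i<j}(a_i+a_j)\ne0$. So $g$ is 1-admissible.

By Proposition 5.3 there are finite multisets $\gamma,\delta,u,v$ of positive numbers such that, for $p\nmid k$,
$$p_k[g]=\sum\gamma^k-\sum(-\delta)^k,\qquad\chi_{U_1}(k)=\sum u^k-\sum(-v)^k .$$
Then (4.1) gives
$$\sum a_i^{2k}=\sum u^k+2\sum\delta^k-\sum(-v)^k-2\sum(-\gamma)^k\qquad(p\nmid k).\tag{7.2}$$
So the multiplicity function of the $a_i^2$ is constant on $\boldsymbol\mu_p$-cosets, apart from an excess on the positive axis and a deficit on the negative axis.

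Suppose that some $x=a_i$ is not real. Then $x^2$ is not real, so every element of $x^2\boldsymbol\mu_p$ off the negative axis is one of the $a_i^2$. The $a_i$ lying in $x\boldsymbol\mu_{2p}$ are therefore exactly the elements of this coset in the open right half-plane. They form an arc of $p-1$ or $p$ elements. Each Galois conjugate of this set contains a nonreal $a_i$, so it is an arc as well. This contradicts Lemma 5.2.

Hence all $a_i>0$. Now (7.2) shows that $\gamma$ and $v$ are empty and that $\{a_i^2\}=u\cup\delta\cup\delta$. Let $\alpha$ consist of the square roots of the elements of $u\cup\delta$, and let $\beta$ consist of those of $\delta$.

Write $f\sim f'$ when $f/f'$ is a series in $t^p$. Then $g\sim\prod(1-\delta t)^{-1}$. For any symmetry $W$ with parameter 1, Lemmas 3.2 and 2.3(i) give
$$H_{\mathbb S(W)}\sim H_{B(W)}\sim\exp\sum_{p\nmid k}\chi_W(k)\,t^k/k .$$

The algebra $\Lambda=\mathbb S/U_1\mathbb S$ is a Hopf quotient of $\mathbb S$. By Lemma 3.2, $H_{\mathbb S}=P_R\,g_{\mathbb S}(t^2)$ and $H_\Lambda=P_R\,g_\Lambda(t^2)$. We have $\Lambda_2=B_2=\mathbb S_2/U_1$, compatibly with the symmetries of Lemma 3.4. That lemma and the additivity of $\chi$ yield
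$$g_{\mathbb S}=H_{\mathbb S}^{(2)}/P_R^{(2)}\sim\prod(1-ut)^{-1},\qquad g_\Lambda\sim1 .$$

So each of the two Hilbert series has the form $H=f(t)\,\eta(t^{2p})$, where $f$ is the corresponding right side of (7.1). Then $\eta(t^p)=H^{(2)}/f^{(2)}$. The series $f^{(2)}$ is rational with real zeros and poles. So is $H^{(2)}$, by Lemma 3.4(ii) and Lemma 7.1 for the parameter 1. Since $p\ge3$, this forces $\eta=1$. ∎

From now on $\Bbbk$ and $q$ are arbitrary.

**Lemma 7.3.** *Suppose that $(q+1)^2=nq$ with $n\in\{2,3\}$. Then there is a Hecke symmetry with parameter $q$ on $\Bbbk^n$ for which $H_{\Lambda(V,R)}=1+nt+nt^2$.*

*Proof.* We construct an operator $F$ of rank $n$ on $V\otimes V$ with
$$F^2=(q+1)F,\qquad F_1F_2F_1=qF_1,\qquad F_2F_1F_2=qF_2 .$$
Then $R=q-F$ is a Hecke symmetry with $\dim\Lambda_2=n$.

If $\operatorname{char}\Bbbk\ne n$, we use the Gaussian solution (see [11], [22]). The element $\omega=q^2$ is a primitive $n$th root of unity. Choose operators $X,Z$ on $V$ with $X^n=Z^n=1$ and $ZX=\omega XZ$, and put $u=X\otimes Z$. Then $u_1u_2=\omega u_2u_1$, and $F=\frac{q+1}n\sum_{j=0}^{n-1}u^j$ has the required properties.

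If $\operatorname{char}\Bbbk=n$, then $q=-1$. Take $V=\Bbbk[x]/(x^n)$ and $u=\frac d{dx}\otimes1+1\otimes x$. Then $u^n=0$ and $u_2u_1-u_1u_2=1$. Put $F=u^{n-1}$. It is injective on $V\otimes1$, so it has rank $n$. We have $F^2=0$ and $F_1F_2F_1=(n-1)!\,F_1=-F_1$, and likewise with the indices interchanged.

A linear functional on $V^{\otimes3}$ which vanishes on $\operatorname{Ker}F_1+\operatorname{Ker}F_2$ is fixed by $u_1,u_2$ in the first case and killed by them in the second. The commutation relation forces it to be zero. So $\Lambda_3=0$. ∎

**Theorem 7.4.** *Let $\Bbbk$ be any field and $0\ne q\in\Bbbk$.*

(i) *For every Hecke symmetry with parameter $q$ the series $H_{\mathbb S(V,R)}$ and $H_{\Lambda(V,R)}$ are rational. Their poles are positive real numbers, and their zeros are real multiples of roots of unity.*

(ii) *If $q$ is not exceptional, then $(*)$ holds for every Hecke symmetry with parameter $q$.*

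(iii) *If $q$ is exceptional, then $(*)$ fails for some Hecke symmetry over $\Bbbk$ with parameter $q$ and $\dim V\le3$.*

*Proof.* Part (iii) is Lemma 7.3, since $1+nt+nt^2$ has nonreal zeros for $n=2,3$.

Suppose that $\operatorname{char}\Bbbk>0$ and $q$ is a root of unity. We may pass to the algebraic closure. Then (ii) follows from Lemmas 7.1 and 7.2. Part (i) follows from Proposition 4.2, because $\Lambda(V,R)$ is either $\mathbb S(V,\tilde R)$ or, for $q=-1$, a Hopf quotient of $\mathbb S(V,R)$.

In general $R$ and $q^{\pm1}$ are defined over a finitely generated subring of $\Bbbk$. Given $n$, invert a suitable nonzero element and reduce modulo a maximal ideal. This gives a Hecke symmetry over a finite field whose two Hilbert series agree with those of $R$ modulo $t^n$. If $q$ is not exceptional, we also invert $(q^2+1)(q^2-q+1)$, so that the reduction satisfies $(*)$.

For a fixed $\dim V$ only finitely many pairs $f_0,f_1$ are possible. Indeed $\sum\alpha_i+\sum\beta_j=\dim V$, and $\deg f_0+\deg f_1\le\dim V$ as in [24, Cor. 3.9]. One pair therefore serves for infinitely many $n$. This proves (ii), and with it (i) for nonexceptional $q$.

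There remains (i) in characteristic 0 when $q$ has order $e\in\{4,6\}$. It suffices to consider $\mathbb S$. Use reductions of characteristic $p>3$, and let $H$ be the Hilbert series of one of them. Add $j$ odd lines, $0\le j<e$, and apply Lemma 3.4(ii) and part (ii). We see that each series $((1+t)^jH)^{(e)}$ lies in a finite set depending only on $e$ and $\dim V$.

These $e$ series determine the series $(t^jH)^{(e)}$, and hence $H$. So $H$ also lies in a finite set. Consequently $H_{\mathbb S(V,R)}$ equals the Hilbert series of one of the reductions, for which (i) has been proved. ∎

**Remark.** Part (ii) covers symmetries which violate the source condition. Let $q=-1$ and $\operatorname{char}\Bbbk\ge5$. Modify the standard symmetry on $\Bbbk^2$ by sending $v_1\otimes v_1$ to $-v_1\otimes v_1+v_2\otimes v_2$. This is again a Hecke symmetry (compare [15]), and $V^{\otimes2}$ is free over $\mathcal H_2$.

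A nonprojective Young module has a trivial summand on restriction to $\mathcal H_2$. So under the source condition every $V^{\otimes n}$ would be projective. Since $v_2^{\otimes n}$ spans a trivial submodule, we would get $x_nV^{\otimes n}\ne0$ for all $n$, contrary to Lemma 2.1.

## References

1. D. Benson, P. Etingof and V. Ostrik, *New incompressible symmetric tensor categories in positive characteristic*, Duke Math. J. **172** (2023) 105–200.
2. A. Berele and A. Regev, *Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras*, Adv. Math. **64** (1987) 118–175.
3. J. Chuang and R. Kessar, *Symmetric groups, wreath products, Morita equivalences, and Broué's abelian defect group conjecture*, Bull. London Math. Soc. **34** (2002) 174–184.
4. K. Coulembier, P. Etingof and V. Ostrik, *On Frobenius exact symmetric tensor categories*, Ann. of Math. **197** (2023) 1235–1279.
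5. K. Coulembier, J. Flake, J. Newton and V. Ostrik, *Maximal nilpotence for higher Verlinde categories*, arXiv:2611.14810.
6. A.A. Davydov, *Totally positive sequences and $R$-matrix quadratic algebras*, J. Math. Sci. (New York) **100** (2000) 1871–1876.
7. R. Dipper and G. James, *Representations of Hecke algebras of general linear groups*, Proc. London Math. Soc. **52** (1986) 20–52.
8. S. Donkin, *The $q$-Schur Algebra*, Cambridge Univ. Press, 1998.
9. K. Erdmann and D.K. Nakano, *Representation type of Hecke algebras of type A*, Trans. Amer. Math. Soc. **354** (2002) 275–285.
10. E.M. Friedlander and A. Suslin, *Cohomology of finite group schemes over a field*, Invent. Math. **127** (1997) 209–270.
11. D.M. Goldschmidt and V.F.R. Jones, *Metaplectic link invariants*, Geom. Dedicata **31** (1989) 165–191.
12. D.I. Gurevich, *Algebraic aspects of the quantum Yang–Baxter equation*, Leningrad Math. J. **2** (1991) 801–828.
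13. P.H. Hai, *Poincaré series of quantum spaces associated to Hecke operators*, Acta Math. Vietnam. **24** (1999) 235–246.
14. M. Härterich, *Murphy bases of generalized Temperley–Lieb algebras*, Arch. Math. **72** (1999) 337–345.
15. J. Hietarinta, *Solving the two-dimensional constant quantum Yang–Baxter equation*, J. Math. Phys. **34** (1993) 1725–1756.
16. R.G. Larson and J. Towber, *Two dual classes of bialgebras related to the concepts of "quantum group" and "quantum Lie algebra"*, Comm. Algebra **19** (1991) 3295–3345.
17. G. Lechner, *The classification problem for unitary R-matrices with two eigenvalues*, arXiv:2603.20158.
18. I.G. Macdonald, *Symmetric Functions and Hall Polynomials*, second edition, Oxford Univ. Press, 1995.
19. K. McGerty, *Generalized $q$-Schur algebras and quantum Frobenius*, Adv. Math. **214** (2007) 116–131.
20. J.W. Milnor and J.C. Moore, *On the structure of Hopf algebras*, Ann. of Math. **81** (1965) 211–264.
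21. A. Polishchuk and L. Positselski, *Quadratic Algebras*, Amer. Math. Soc., 2005.
22. E.C. Rowell and Z. Wang, *Localization of unitary braid group representations*, Comm. Math. Phys. **311** (2012) 595–615.
23. S. Skryabin, *On the graded algebras associated with Hecke symmetries*, arXiv:1903.06363.
24. S. Skryabin, *On the graded algebras associated with Hecke symmetries, II. The Hilbert series*, arXiv:1903.09128.
25. L. Smith, *Homological algebra and the Eilenberg–Moore spectral sequence*, Trans. Amer. Math. Soc. **129** (1967) 58–93.
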